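\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setlist[enumerate]{label=\normalfont(\roman*),leftmargin=2.4pc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Torus fibrations on rank one Fano threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
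Prince proved that every smooth Fano threefold of Picard rank one is homeomorphic to the total space of a torus fibration over an integral affine ball with simple singularities. We give a short proof, in which every case can be checked by hand. A fixed point argument determines the second Betti number, the torsion and the index together, and the seven families of index one and degree at least eight all come from truncating a cube.
\end{abstract}
\maketitle

\section{Introduction}

By the work of Fano and Iskovskikh, smooth Fano threefolds of Picard rank one form $17$ deformation families \cite{IP}. These are $\PP^3$, the quadric $Q$, the threefolds $B_1,\dots,B_5$ of index two, and the threefolds $V_2,V_4,\dots,V_{18},V_{22}$ of index one. The subscript is the cube of the ample generator of the Picard group.

Guided by the Strominger--Yau--Zaslow conjecture, Gross \cite{Gr} fibred the quintic threefold by tori over a sphere. Prince \cite{Pr} found an analogue for Fano threefolds, in which the base is a ball. The purpose of this article is to give a short proof of the main theorem of \cite{Pr}. The terms it uses are recalled in \S\ref{sec:affine}.

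\begin{thm}[{\cite[Theorem 1.1]{Pr}}]\label{thm:main}
For every smooth Fano threefold $X$ of Picard rank one there is an affine manifold with simple singularities $B$, homeomorphic to a closed ball, whose torus fibration
\[
\pi\colon\breve X(B)\to B
\]
has total space homeomorphic to $X$. The class $D=[\pi^{-1}(\partial B)]\in H^2(\breve X(B),\ZZ)$ satisfies $D^3=-K_X^3$, and its divisibility is the Fano index of $X$.
\end{thm}

Like Gross and Prince, we compute invariants and appeal to the classification of six-manifolds by Wall and Jupp. In \cite{Pr} the invariants are obtained by contracting $\breve X(B)$ onto a union of toric varieties and analysing the Leray spectral sequence of the contraction, stratum by stratum. Further arguments give the degree, the index and the torsion. The result is applied to polytopes from the database of reflexive polytopes, and $V_2$ and $B_1$ are treated separately. We need no contraction, and make four changes.
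\begin{enumerate}
\item A threefold of index $r\le3$ is built from a polytope of dimension $4-r$. The boundary of $B$ then has $r$ faces, so $D$ is visibly a sum of $r$ classes. One construction covers every family except the toric $\PP^3$.
\item The relevant cohomology classes are affine actions over a finite field. They vanish because certain planes have a common point (Lemma~\ref{lem:fixed}).
\item The degree is read off from the Duistermaat--Heckman formula.
\item The families $V_8,\dots,V_{22}$ come from one sequence of truncations of a cube.
\end{enumerate}

\begin{rem}
Several ingredients are due to others. Construction~\ref{cons} is a streamlined form of the one in \cite[\S3]{Pr}, which draws on the affine manifolds of Gross--Siebert \cite{GS} and on Altmann's use of Minkowski decompositions \cite{Al}. Our group $\Gamma(P)$ is an integral, dual version of the vector space $\Gamma(\Sigma,J)$ of \cite[\S7]{Pr}. The Euler number count, and the idea of evaluating characteristic classes on the boundary, also come from \cite{Pr}. The link between cohomology and fixed points of affine holonomy is classical \cite{GH}. We prove what we need of all this, and quote from \cite{Pr} only definitions.
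\end{rem}

\begin{rem}
The polytopes we use for complete intersections are familiar from mirror symmetry \cite{ILP}, and the one for $V_{22}$ defines a nodal toric threefold of the kind classified by Galkin \cite{Ga}. Christophersen--Ilten \cite{CI} treat $V_4,\dots,V_{18}$ algebraically by a comparable series of triangulated spheres. Corti--Hacking--Petracci \cite{CHP} construct algebraic smoothings from Minkowski decompositions and compute their Betti numbers. None of these results is used here.
\end{rem}

\begin{rem}
Our affine manifolds need not coincide with those of \cite{Pr}. That paper also matches the Betti numbers and degrees of the families of higher Picard rank, and compares its polytopes with mirror symmetry. We do not reprove those separate results.
\end{rem}

We construct $B$ in \S\ref{sec:construction}, compute its invariants in \S\ref{sec:degree} and \S\ref{sec:homology}, and compare them with those of $X$ in \S\ref{sec:classification}. The polytopes are given in \S\ref{sec:examples}, and their invariants are tabulated in Appendix~\ref{sec:table}.

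\section{Affine manifolds and torus fibrations}\label{sec:affine}

We use the conventions of \cite[\S2]{Pr} and \cite[\S3]{CBM}, and write $t_+=\max(t,0)$. An \emph{affine manifold with simple singularities} is a three-manifold with boundary $B$, together with a graph $\Delta\subset B$ and an integral affine structure on $B\setminus\Delta$. Corners are allowed: $B\setminus\Delta$ is modelled on $\RR^{3-k}\times\RR^k_{\ge0}$, and points with $k=3$ are called \emph{vertices}. There are four models along $\Delta$.
\begin{enumerate}
\item \emph{Edge.} Let $u$ be a primitive covector and $m\in u^\perp$ a primitive vector. Here $\Delta$ is a curve in the plane $u^\perp$, transverse to $m$. The chart is $z\mapsto z+u(z)_+m$ near the half of this plane into which $m$ points, and the identity elsewhere. This is a focus-focus singularity times an interval, with monodromy $z\mapsto z\pm u(z)m$.
\item \emph{Negative node.} Three edges meet. They share $u$, and their vectors $m$ are the sides of a unimodular triangle.
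\item \emph{Positive node.} Three edges meet. They share $m$, and their covectors $u$ are the sides of a unimodular triangle.
\item \emph{End.} An edge meets $\partial B$, and the model is a focus-focus singularity times $\RR_{\ge0}$.
\end{enumerate}

Let $\Lambda$ be the local system of integral tangent vectors, and suppose that $B$ is compact. The space $\breve X(B)$ is obtained from the torus bundle $T^*(B\setminus\Delta)/\Lambda^*$ by collapsing the conormal circles along the boundary and inserting the standard singular fibres over $\Delta$. We use the following properties of these models; see \cite[\S2]{Gr}, \cite[\S2]{CBM} and \cite{Sy}.
\begin{enumerate}[label=(F\arabic*)]
\item $\breve X(B)$ is a closed oriented topological six-manifold. A smooth fibre has first homology $\Lambda^*$. The circle $u$ vanishes at an edge, and the conormal circle vanishes at a boundary face. Every fibre is connected, and its fundamental group is a quotient of that of a nearby smooth fibre.
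\item The Euler number of a fibre is $1$ over positive nodes, ends and vertices. It is $-1$ over negative nodes, and $0$ elsewhere.
\item Let $\iota$ be the inclusion of the complement of $\Delta$. Over the interior of $B$ we have $R^j\pi_*A=\iota_*\iota^*R^j\pi_*A$ for $A=\ZZ$ and $A=\ZZ/q$ \cite[Theorems 1.3 and 2.1]{Gr}.
\item Near $\partial B$ the models are products of four-dimensional almost toric fibrations with the moment map $\CC\to\RR_{\ge0}$. Thus $\breve X(B)$ is smooth and symplectic there, and the pre-image of a boundary face is a closed almost toric four-manifold.
\end{enumerate}

\begin{thm}[{\cite[Table 1]{LS}, \cite[Proposition 8.2]{Sy}}]\label{thm:LS}
Let $Z$ be a closed almost toric four-manifold. If its base is a sphere, then there are $24$ singular fibres and $Z$ is diffeomorphic to a K3 surface, so $\sign Z=-16$. If its base is a disc, then $Z$ is diffeomorphic to a rational surface, so $\sign Z=c_1(Z)^2-8$. In both cases $c_1(Z)$ is Poincar\'e dual to the pre-image of the boundary of the base.
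\end{thm}

\section{From a polytope to an affine manifold}\label{sec:construction}

Fix $r\in\{1,2,3\}$ and dual lattices $N$, $M$ of rank $4-r$. Let $P\subset N_\RR$ be a lattice polytope with primitive vertices and with $0$ in its interior. For any polytope $G\subset N_\RR$ put $\varphi_G(x)=\max_{p\in G}\langle p,x\rangle$, and let $P^\circ=\{\varphi_P\le1\}\subset M_\RR$.

Let $\tM=M\oplus\ZZ^{r-1}$, with dual lattice $\tN=N\oplus\langle dy_2,\dots,dy_r\rangle$, and write points of $\tM_\RR\cong\RR^3$ as $z=(x,y_2,\dots,y_r)$. Define
\[
y_1=1-\varphi_P(x)-y_2-\dots-y_r,\qquad B=\{y_1,\dots,y_r\ge0\},\qquad \partial_iB=B\cap\{y_i=0\}.
\]
If $r=1$ then $B=P^\circ$ and $\partial_1B$ is a sphere. Otherwise $B$ is an iterated pyramid over $P^\circ$ and each $\partial_iB$ is a disc.

Each face $G$ of $P$, including $P$ itself, defines a cell of dimension $3-\dim G$ containing the origin,
\[
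\sigma_G=\{z\in B:\langle p,x\rangle=\varphi_P(x)\text{ for all }p\in G\}.
\]
The cells of vertices $p$, edges $E$ and two-dimensional faces $F$ are called \emph{chambers}, \emph{walls} and \emph{joints}. We write an oriented edge as a vector $\ell_Eu_E$, with $\ell_E>0$ and $u_E\in N$ primitive, so that $\sigma_E\subset u_E^\perp$. A joint is a segment from $0$ to $v_F/h_F$, with $v_F\in\tM$ primitive. If $r=1$, then $v_F$ is the outer normal of $F$ and $h_F=\varphi_P(v_F)$ is its height. If $r=2$, then $F=P$, $v_F=\partial/\partial y_2$ and $h_F=1$.

\begin{dfn}\label{dfn:admissible}
We call $P$ \emph{admissible} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Each wall has the form $\conv(0,v,v'/h_E)$, where $v,v'$ is a basis of $\tM\cap u_E^\perp$ and $h_E$ is a positive divisor of $\ell_E$.
\item Each two-dimensional face comes with a decomposition $F=p_F+h_F(F_1+\dots+F_k)$, where each $F_j$ is a unimodular segment or triangle with a vertex at $0$.
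\end{enumerate}
\end{dfn}

A summand $F_j$ \emph{contributes} to an edge $E$ of $F$ if it has an edge with the same outer normal in the plane of $F$. A segment contributes to two edges and a triangle to three. Exactly $\ell_E/h_F$ summands contribute to $E$.

\begin{cons}\label{cons}
Let $P$ be admissible. On each joint mark interior points $b_1,\dots,b_k$, one for each summand, in order of distance from the origin.

For each edge $E$, divide the lattice triangle $\ell_E\sigma_E$ into unimodular triangles and scale back to $\sigma_E$. Join the barycentre of each small triangle to the midpoints of its sides. This gives a connected graph $\Delta_E\subset\sigma_E$. The \emph{regions} into which it cuts $\sigma_E$ are labelled by the lattice points $m$ of $\ell_E\sigma_E$.

The edges of $\Delta_E$ which reach a side of the wall are its \emph{legs}. We bend them close to that side, keeping them disjoint and transverse to it. A leg which reaches $\partial B$ is made to end parallel to another side of its small triangle. The $\ell_E/h_F$ legs which reach a joint $\sigma_F$ are sent, in order, to those $b_j$ for which $F_j$ contributes to $E$. Let $\Delta=\bigcup_E\Delta_E$.

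Use the identity chart away from the walls and near the origin. Near the region $m$ of $\sigma_E$, away from the joints, use
\[
\psi_m(z)=z+u_E(z)_+\,m.
\]
The marked points cut a joint into pieces numbered $0,\dots,k$ from the origin. Near piece $j$ use
\[
\chi_j(z)=z+(\varphi_{F_1}+\dots+\varphi_{F_j})(x)\,v_F.
\]
\end{cons}

\begin{pro}\label{pro:affine}
These charts make $B$ an affine manifold with simple singularities, and $y_i$ is an integral affine function near $\partial_iB$. The negative nodes are the barycentres of the small triangles. The positive nodes are the $b_j$ for which $F_j$ is a triangle.
\end{pro}

\begin{proof}
Each chart is a homeomorphism, given on each chamber by an element of $\mathrm{SL}(\tM)$. So it is enough to compare charts on a wall $\sigma_E$ near a joint. There $\varphi_{F_1}+\dots+\varphi_{F_j}=\lambda+c\,(u_E)_+$, where $\lambda\in N$ vanishes on $v_F$, and $c$ counts the $i\le j$ for which $F_i$ contributes to $E$. The adjacent region has label $cv_F$, and $\chi_j$ is $\psi_{cv_F}$ followed by the shear $z\mapsto z+\lambda(z)v_F$. Hence the charts are compatible. Moreover
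\[
\psi_{m'}\psi_m^{-1}(z)=z+u_E(z)_+(m'-m),\qquad \chi_j\chi_{j-1}^{-1}(z)=z+\varphi_{F_j}(x)v_F.
\]
The first formula gives the edges and negative nodes in the walls. The second makes $b_j$ a point of an edge if $F_j$ is a segment, and a positive node if $F_j$ is a triangle.

We turn to the boundary. If the region $m$ meets $\partial_iB$, then $m/\ell_E\in\partial_iB$. For $i\ge2$ this gives $y_i\circ\psi_m=y_i$. For $i=1$, put $\lambda_p=p+y_2+\dots+y_r$ for $p\in N$, and let $p$ be the initial vertex of $E$. Then $\lambda_p(m)=\ell_E$, so near the region we have
\[
1-y_1=\lambda_p+\ell_E(u_E)_+=\lambda_p\circ\psi_m.
\]
Similarly $1-y_1=\lambda_{p_F}+h_F\sum_j\varphi_{F_j}=\lambda_{p_F}\circ\chi_k$ near the outer end of a joint. Thus $y_i$ is affine near $\partial_iB$. The vertices of $P$ are primitive, so $dy_1,\dots,dy_r$ are part of a basis of $\tN$ on every chamber. The corners are therefore standard.

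Finally, consider a leg which ends on $\partial_iB$, between the regions $m$ and $m'$. It avoids the other faces. The covector $dy_i$ is primitive on $\tM\cap u_E^\perp$; for $i=1$ this follows from (a). As the small triangle is unimodular, the leg ends in an integral direction $w$ with $dy_i(w)=1$. Choose $w'\in\tM$ with $u_E(w')=1$ and $dy_i(w')=0$. In the basis $m'-m,w',w$ the affine structure is a focus-focus singularity times $\RR_{\ge0}$.
\end{proof}

From now on $P$ is admissible, and we write
\[
Y=\breve X(B),\qquad D_i=\pi^{-1}(\partial_iB),\qquad H=[D_1]\in H^2(Y,\ZZ).
\]
Thus $D=[D_1]+\dots+[D_r]$. Let $\nu$ be the normal bundle of $D_1$, so that $c_1(\nu)=H|_{D_1}$.

\section{Degree and Euler number}\label{sec:degree}

\begin{pro}\label{pro:degree}
We have $H^3=d$, where $d=(4-r)!\vol(P^\circ)=6\vol(B)$.
\end{pro}

\begin{proof}
Near $D_1$ the function $y_1\circ\pi$ is the moment map of the circle action which rotates $\nu$. For small $t\ge0$ the reduced space at level $t$ is a copy $(D_1,\omega_t)$ of $D_1$, fibred over $\{y_1=t\}=(1-t)\,\partial_1B$. Each chamber is a pyramid of lattice height one over its part of $\partial_1B$, so $\partial_1B$ has lattice area $3\vol(B)=d/2$. Hence $\int\omega_t^2=d(1-t)^2$. By the Duistermaat--Heckman formula \cite{DH}, $[\omega_t]=[\omega_0]-t\,c_1(\nu)$. Comparing coefficients of $t^2$ gives $c_1(\nu)^2=d$.
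\end{proof}

\begin{pro}\label{pro:euler}
We have $e(Y)=n_+-n_-+n_\partial$. Here $n_+$ is the total number of triangles among the summands $F_j$, and
\[
n_-=\sum_E\frac{\ell_E^2}{h_E},\qquad
n_\partial=\begin{cases}24&\text{if }r=1,\\ 2\sum_E\ell_E/h_E&\text{if }r=2,\\ 8&\text{if }r=3.\end{cases}
\]
\end{pro}

\begin{proof}
Apply (F2). By (a), the wall $\sigma_E$ contains $\ell_E^2/h_E$ small triangles. It remains to count ends and vertices. For $r=1$ use Theorem~\ref{thm:LS}. For $r=2$ there are no vertices, and each wall has two sides in $\partial B$, each carrying $\ell_E/h_E$ ends. For $r=3$ we have $P=[-1,1]$, with six ends and two vertices.
\end{proof}

\section{Computing the homology}\label{sec:homology}

\begin{dfn}
Let $\Gamma(P)$ be the abelian group with a generator $[E]$ for each oriented edge of $P$, and the following relations. Reversing an edge changes the sign of its generator. For each summand $F_j$ of each face $F$ we impose $\sum[E]=0$, where the sum is over the edges to which $F_j$ contributes, oriented around $\partial F$. We call $P$ \emph{rigid} if the homomorphism $\Gamma(P)\to N$, $[E]\mapsto u_E$, is an isomorphism.
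\end{dfn}

\begin{thm}\label{thm:homology}
If $P$ is rigid, then $Y$ is simply connected and has torsion-free homology, $H^2(Y,\ZZ)=\ZZ H$, and $D=rH$.
\end{thm}

Assume in this section that $P$ is rigid. In particular the $u_E$ and $dy_2,\dots,dy_r$ generate $\tN$.

\begin{lem}\label{lem:loops}
$Y$ is simply connected, and there is a class $C\in H_2(D_1,\ZZ)$ with $H\cdot C=1$.
\end{lem}

\begin{proof}
For small $\epsilon>0$, the space $S=\pi^{-1}\{y_1=\epsilon\}$ is the circle bundle of $\nu$. Consider a smooth fibre in $S$ over the chamber $\sigma_p$, and let $K_p\subset\tN$ consist of its loops which are null-homotopic in $S$. Then $K_p$ contains $dy_2,\dots,dy_r$. It also contains $u_E$ for each edge $E$ at $p$, because a leg of $\Delta_E$ crosses the level $y_1=\epsilon$. Crossing the wall $\sigma_E$ changes a covector by a multiple of $u_E$. So $K_p$ is independent of $p$, and hence $K_p=\tN$.

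In particular the fibre of $S\to D_1$ is null-homologous in $S$, and the Gysin sequence provides $C$. By (F1) it also follows that every loop in every fibre of $\pi$ is null-homotopic in $Y$. Any covering of $Y$ is therefore pulled back from the ball $B$, and so is trivial.
\end{proof}

Let $U$ be the interior of $B$. Fix a prime $q$ and put $\Bbbk=\ZZ/q$.

\begin{lem}\label{lem:fixed}
$H^1(U,R^1\pi_*\Bbbk)=0$.
\end{lem}

\begin{proof}
By (F3), $R^1\pi_*\Bbbk=\iota_*(\Lambda\otimes\Bbbk)$. So our group consists of the classes in $H^1(U\setminus\Delta,\Lambda\otimes\Bbbk)$ which vanish near every point of $\Delta$. Such a class is represented by an action of $\pi_1(U\setminus\Delta)$ on $\tM\otimes\Bbbk$ by affine maps, with linear part the monodromy. Local vanishing says that the local fundamental group at each point of $\Delta$ has a fixed point. We must find a point fixed by the whole group.

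Take the base point near the origin, and choose a chamber adjacent to each wall. For an edge $e$ of $\Delta_E$, let $g_e$ be the loop which travels through this chamber, circles $e$, and returns the same way. The group $\pi_1(U\setminus\Delta)$ is generated by the loops which pass from one chamber to the next through a single region. Such a loop is trivial for the region $m=0$, and the loops for adjacent regions differ by some $g_e$. Hence the $g_e$ generate the group.

If $e$ separates the regions $m$ and $m'$, then $g_e$ has linear part $z\mapsto z\pm u_E(z)(m'-m)$. Since $g_e$ has a fixed point, it acts by
\[
z\mapsto z\pm\bigl(u_E(z)-a_e\bigr)(m'-m)\qquad\text{for some }a_e\in\Bbbk.
\]
As $m'-m$ is primitive, its fixed set is the plane $\{u_E=a_e\}$. The three parallel planes at a negative node have a common point, so they coincide. Since $\Delta_E$ is connected, all its edges give the same plane $\Pi_E=\{u_E=a(E)\}$.

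Now consider a joint $\sigma_F$. The loops which stay close to it form the subgroup generated by the $g_e$ for the legs $e$ ending on it. These move points only in the direction $v_F$, so they preserve $\Pi_E$ for every edge $E$ of $F$. The local group at $b_j$ is generated by conjugates, within this subgroup, of the $g_e$ for the legs ending at $b_j$. The fixed sets of these generators are therefore the planes $\Pi_E$ for the edges to which $F_j$ contributes. These planes thus have a common point. The corresponding $u_E$ sum to zero, and so the $a(E)$ sum to zero.

We have shown that $a$ is a homomorphism $\Gamma(P)\to\Bbbk$. By rigidity there is $x\in M\otimes\Bbbk$ with $u_E(x)=a(E)$ for every $E$. This point is fixed by all the $g_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
Let $W=\pi^{-1}(U)$. By duality, $H^2(Y,W)\cong H_4(\bigcup_i D_i)$ is freely generated by the classes of the $D_i$, with coefficients in $\ZZ$ or $\Bbbk$.

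For $i\ge2$ all our charts preserve the vector $\partial/\partial y_i$. It therefore defines a class in $H^0(U,R^1\pi_*\ZZ)=H^1(W,\ZZ)$. A meridian of $D_j$ is the circle $dy_j$. On it this class takes the value $1$ if $j=i$, the value $-1$ if $j=1$, and $0$ otherwise. Its coboundary is thus $\pm([D_i]-[D_1])$. Hence $[D_i]=H$ in $H^2(Y,\ZZ)$, and $D=rH$.

Let $\alpha\in H^2(Y,\Bbbk)$. Its restriction to a smooth fibre near the origin is an alternating form $\beta$ on $\tN$. For $i\ge2$ we have $\beta(dy_i,\cdot)=0$, since the circle $dy_i$ collapses at $\partial_iB$. Invariance of $\beta$ under the monodromy $z\mapsto z\pm u_E(z)m$ says that $\beta(u_E,\cdot)\in\tM\otimes\Bbbk$ is a multiple of $m$. A negative node in $\sigma_E$ provides two vectors $m$ which are independent modulo $q$, so $\beta(u_E,\cdot)=0$. Hence $\beta=0$, and by (F3) the image of $\alpha$ in $H^0(U,R^2\pi_*\Bbbk)$ vanishes.

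The other two terms of degree two in the Leray spectral sequence of $W\to U$ are zero, by Lemma~\ref{lem:fixed} and because $U$ is contractible. So $\alpha|_W=0$, and $\alpha$ is a multiple of $H$.

Thus $\operatorname{Hom}(H_2(Y,\ZZ),\ZZ/q)$ has dimension at most one for every prime $q$. By Lemma~\ref{lem:loops}, $H$ maps $H_2(Y,\ZZ)$ onto $\ZZ$, so this map is an isomorphism. Since $Y$ is simply connected, Poincar\'e duality and universal coefficients show that there is no torsion in any degree.
\end{proof}

\section{Classification up to homeomorphism}\label{sec:classification}

\begin{thm}[Wall \cite{Wa}, Jupp \cite{Ju}]\label{thm:jupp}
Consider two closed, oriented, simply connected topological six-manifolds with torsion-free homology and vanishing Kirby--Siebenmann class. Suppose that they have the same $b_3$, and that some isomorphism between their groups $H^2(-,\ZZ)$ preserves the cubic form, the class $w_2$, and the linear form given by $p_1$. Then they are homeomorphic.
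\end{thm}

\begin{pro}\label{pro:compare}
Let $X$ be a smooth Fano threefold of Picard rank one and index $r\le3$. Let $P$ be admissible and rigid of dimension $4-r$, with $r^3d=-K_X^3$ and $e(Y)=e(X)$. Then Theorem~\ref{thm:main} holds for $X$.
\end{pro}

\begin{proof}
By Theorem~\ref{thm:homology} and Proposition~\ref{pro:degree}, $D=rH$ has divisibility $r$ and $D^3=-K_X^3$. It remains to apply Theorem~\ref{thm:jupp}.

By (F4), $D_1$ has a smooth neighbourhood in $Y$. Since $D_1$ generates $H_4(Y,\ZZ/2)$, the Kirby--Siebenmann class of $Y$ vanishes. By Theorem~\ref{thm:LS},
\[
c_1(D_1)=\sum_{i\ge2}[D_i]|_{D_1}=(r-1)H|_{D_1}.
\]
Now $TY|_{D_1}=TD_1\oplus\nu$, so $w_2(Y)$ restricts to $rH|_{D_1}$ modulo $2$. Evaluating on the class $C$ of Lemma~\ref{lem:loops} gives $w_2(Y)=rH \bmod 2$. The same splitting and the signature theorem give
\[
p_1(Y)\cdot H=3\sign(D_1)+d=\begin{cases}d-48&\text{if }r=1,\\ 3(r-1)^2d-24+d&\text{if }r\ge2.\end{cases}
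\]
This equals $r^2d-48/r$ in every case; for $r=3$, recall that $P=[-1,1]$ and $d=2$.

The Fano threefold $X$ is simply connected, and $H^2(X,\ZZ)$ is generated by a class $H_X$ with $c_1(X)=rH_X$ and $H_X^3=d$. Its homology is well known to be torsion-free (see the introduction of \cite{OR}). Indeed, each family has a member which is rational, or is a complete intersection in a Grassmannian or in the smooth locus of a weighted projective space. One then uses the birational invariance of the torsion in $H^3$, or the Lefschetz theorem.

We have $w_2(X)=rH_X\bmod2$. Also $p_1=c_1^2-2c_2$, and $c_1c_2=24$ by Riemann--Roch, so $p_1(X)\cdot H_X=r^2d-48/r$. Finally, $b_3=4-e$ for both $X$ and $Y$. So Theorem~\ref{thm:jupp} applies.
\end{proof}

\section{The polytopes}\label{sec:examples}

For $\PP^3$ take $B$ to be the standard simplex and $\pi$ the moment map. For the other $16$ families we now check the hypotheses of Proposition~\ref{pro:compare} for the polytopes in Appendix~\ref{sec:table}. We write $\triangle_k$ for the standard $k$-simplex and $\one=(1,\dots,1)$.

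Every two-dimensional face that occurs is lattice equivalent to a multiple of $\triangle_2$, a rectangle $[0,a]\times[0,b]$, the \emph{trapezoid} $\triangle_2+[0,1]\times\{0\}$, or the \emph{pentagon} $\triangle_2+[0,1]^2$. We decompose each in the evident way. The relations of $\Gamma(P)$ then have the following consequence.
\begin{enumerate}[label=($*$)]
\item Parallel edges of a two-dimensional face have the same class up to sign. The classes of two non-parallel edges generate the classes of all edges of that face.
\end{enumerate}
To prove rigidity, it is enough to generate $\Gamma(P)$ by $4-r$ edges whose directions form a basis of $N$.

\subsection{$Q$, $B_1,\dots,B_5$, $V_2$, $V_4$ and $V_6$}

These polytopes are a segment, five polygons, two simplices and a prism. By $(*)$, the edges at any one vertex generate $\Gamma(P)$, and their directions form a basis. So all of them are rigid.

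Their normal fans are smooth, and all their facets have height one, with three exceptions. The heights are $(1,2,3)$ for $B_1$, $(1,1,2)$ for $B_2$ and $(1,1,1,3)$ for $V_2$. In each case the heights divide the edge lengths, which gives (a). For (b), the facet of height three for $V_2$ is $3(\triangle_2+\triangle_2)$. The degree $d$ is the sum, over the vertices, of the reciprocal of the product of the adjacent heights. The table entries now follow from Proposition~\ref{pro:euler}. For example, $V_2$ has
\[
d=1+3\cdot\tfrac13=2,\qquad n_+=3\cdot6+2=20,\qquad n_-=3\cdot36+3\cdot12=144.
\]

\subsection{$V_8,\dots,V_{18}$}

Let $x_1,x_2,x_3$ be coordinates on $N=\ZZ^3$. With indices in $\ZZ/6$, put
\[
(t_0,\dots,t_5)=(x_1,-x_3,x_2,-x_1,x_3,-x_2),\qquad s_i=t_{i-1}+t_i,
\]
so that $t_{i+3}=-t_i$. For $0\le k\le6$ let $I$ consist of the first $k$ terms of the sequence $0,2,4,1,3,5$. Define
\[
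P_k=[-1,1]^3\cap\{s_i\le1\text{ for }i\in I\},\qquad P_7=P_6\cap\{f\le1\},\quad f=x_1+x_2-x_3.
\]

\emph{Facets.} For $k\le6$ there are two kinds.
\begin{itemize}
\item $T_i=\{t_i=1\}$. In the coordinates $(a,b)=(t_{i-1},t_{i+1})$ this is $[-1,1]^2$, cut by $a\le0$ if $i\in I$, by $b\le0$ if $i+1\in I$, by $a-b\le1$ if $i-1\in I$, and by $b-a\le1$ if $i+2\in I$.
\item $S_i=\{s_i=1\}$, for $i\in I$. In the coordinates $(a,b)=(t_i,t_{i+1})$ this is $[0,1]\times[-1,1]$, cut by $a+b\le1$ if $i+1\in I$, and by $a+b\ge0$ if $i-1\in I$.
\end{itemize}
The table counts the resulting shapes. The row $k=7$ is justified in \S\ref{sec:V22}.
\[
\begin{array}{c|cccccc|cc}
k&2\times2&1\times2&1\times1&\text{trapezoid}&\text{pentagon}&\triangle_2&n_+&n_-\\\hline
0&6&&&&&&0&48\\
1&2&3&&&2&&2&42\\
2&&4&&2&2&&4&38\\
3&&3&&6&&&6&36\\
4&&1&3&6&&&6&32\\
5&&&7&4&&&4&28\\
7&&&9&&&4&4&24
\end{array}
\]
Each of the last three shapes has one triangular summand, which gives $n_+$. The squares of the side lengths of the six shapes add up to $16,10,4,7,11,3$ respectively. Since every $h_E$ is $1$, as we show next, $n_-$ is half the sum of these numbers over the facets.

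\emph{Admissibility and degree, for $k\le7$.} Each $P_k$ is a lattice polytope whose facets have height one. The polar $P_k^\circ$ has $6+k$ vertices, taken from the $t_i$, the $s_i$ and $f$. Consider the even positive definite form $m_1^2+m_2^2+m_3^2+(m_1+m_2+m_3)^2$ on $M$. It takes the value $2$ exactly at the twelve vectors $t_i$, $s_i$, and the value $4$ at $f$. By strict convexity, the only lattice points of $P_k^\circ$ are its vertices and $0$. So every wall is a unimodular triangle, which is (a) with $h_E=1$. A triangulation of $\partial P_k^\circ$ using these vertices has $2(6+k)-4$ unimodular triangles, all at height one. Hence $d=8+2k$.

\emph{Rigidity, for $k\le5$.} Near $\pm\one$ the polytope agrees with the cube. Let $\Gamma'\subset\Gamma(P_k)$ be generated by the three edges at $\one$, and call a facet \emph{spanned} if all its edges have classes in $\Gamma'$. By $(*)$, the facets $T_0,T_2,T_4$ at $\one$ are spanned.

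Let $i$ be even. If $i\in I$, then $T_{i-1}$ and $T_i$ meet $S_i$ in parallel edges. If $i\notin I$, then $I$ has no odd elements, and $T_{i-1}$ and $T_i$ share an edge. In both cases $T_{i-1}$ has an edge in the direction $\{t_{i-1}=t_i=0\}$ whose class lies in $\Gamma'$. By $(*)$, the same holds for the edge at $-\one$ in this direction. The values $i=0,2,4$ give all three coordinate directions, so $T_1,T_3,T_5$ are spanned.

Finally, $S_i$ has an edge on $T_i$. It has a non-parallel edge on $S_{i-1}$ if $i-1\in I$, and on $T_{i-2}$ otherwise. Since $5\notin I$, induction on $i=0,\dots,4$ shows that every $S_i$ is spanned. Hence $\Gamma'=\Gamma(P_k)$.

\subsection{$V_{22}$}\label{sec:V22}

Let $w_1,w_2,w_3$ be the standard basis and $w_0=-\one$. Then $P_6$ is the rhombic dodecahedron $\sum_j[0,w_j]$. Its $14$ vertices are the proper non-empty partial sums of the $w_j$, and its $12$ facets are unit parallelograms. The six edges parallel to a given $w_j$ are linked in a cycle by six of these facets.

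The only vertex with $f>1$ is $w_1+w_2$, and its four neighbours have $f=1$. So passing to $P_7$ removes this vertex and one edge from each cycle, and halves four facets into unimodular triangles. It creates a unit parallelogram, with vertices
\[
w_1,\qquad w_1+w_2+w_3,\qquad w_2,\qquad w_1+w_2+w_0
\]
in cyclic order. This gives the last row of the table above.

The five remaining edges parallel to $w_j$ are still linked by four parallelograms, so they have a common class $\gamma_j$. The four triangles express the new edges in terms of the $\gamma_j$. In particular the first and third sides of the new facet have classes $\gamma_2+\gamma_3$ and $\gamma_1+\gamma_0$. These sides are opposite, so $\gamma_0+\gamma_1+\gamma_2+\gamma_3=0$. Thus $\gamma_1,\gamma_2,\gamma_3$ generate $\Gamma(P_7)$, and $P_7$ is rigid.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have dealt with $\PP^3$. For each other family, the polytope in Appendix~\ref{sec:table} is admissible and rigid, gives the correct degree, and satisfies $e(Y)=4-2h^{1,2}(X)=e(X)$. Apply Proposition~\ref{pro:compare}.
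\end{proof}

\begin{rem}
The omitted polytope $P_6$ has $d=20$, the degree missing from Iskovskikh's list. It is not rigid, since $\Gamma(P_6)\cong\ZZ^4$.
\end{rem}

\appendix
\section{Table of invariants}\label{sec:table}

The last column is taken from the classification \cite[\S12.2]{IP}. The columns from $d$ to $e(Y)$ are computed from $P$.

\begin{center}
\begin{tabular}{lclrrrrrr}
\toprule
$X$&$r$&$P$&$d$&$n_+$&$n_-$&$n_\partial$&$e(Y)$&$h^{1,2}(X)$\\
\midrule
$Q$&3&$[-1,1]$&2&0&4&8&$4$&0\\
\midrule
$B_1$&2&$6\triangle_2-(1,2)$&1&6&66&22&$-38$&21\\
$B_2$&2&$4\triangle_2-\one$&2&4&40&20&$-16$&10\\
$B_3$&2&$3\triangle_2-\one$&3&3&27&18&$-6$&5\\
$B_4$&2&$[-1,1]^2$&4&0&16&16&$0$&2\\
$B_5$&2&$\triangle_2+[-1,0]^2$&5&1&11&14&$4$&0\\
\midrule
$V_2$&1&$6\triangle_3-\one$&2&20&144&24&$-100$&52\\
$V_4$&1&$4\triangle_3-\one$&4&16&96&24&$-56$&30\\
$V_6$&1&$(3\triangle_2-\one)\times[-1,1]$&6&6&66&24&$-36$&20\\
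$V_8$&1&$P_0$&8&0&48&24&$-24$&14\\
$V_{10}$&1&$P_1$&10&2&42&24&$-16$&10\\
$V_{12}$&1&$P_2$&12&4&38&24&$-10$&7\\
$V_{14}$&1&$P_3$&14&6&36&24&$-6$&5\\
$V_{16}$&1&$P_4$&16&6&32&24&$-2$&3\\
$V_{18}$&1&$P_5$&18&4&28&24&$0$&2\\
$V_{22}$&1&$P_7$&22&4&24&24&$4$&0\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
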